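\documentclass[a4paper,12pt,oneside,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\begin{document}
\title[Rational solutions of the $\alpha$--Szeg\H{o} equation]
{Rational solutions of the $\alpha$--Szeg\H{o} equation: a short proof of compactness and norm explosion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Haiyan Xu proved that the large time behavior of the rational solutions of
\[
i\partial_tu=\Pi(|u|^2u)+\alpha(u|1)
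\]
depends on the sign of $\alpha$. For $\alpha<0$ each trajectory is relatively compact among the rational functions of its degree, whereas for $\alpha>0$ high Sobolev norms can grow exponentially in every degree. We give a short proof of this theorem. Compactness comes from one observation: the vectors which the Lax propagator sends weakly to zero form a space which is orthogonal to $1$ and invariant under the backward shift, and hence is trivial. No analysis of multiplicities or crossings of singular values is needed. Growth is checked on a closed formula.
\end{abstract}

\maketitle

\section{Introduction}
This paper is about the $\alpha$--Szeg\H{o} equation on the circle $\mathbb S^1$,
\begin{equation}\label{eq}
i\partial_tu=\Pi(|u|^2u)+\alpha(u|1)\ ,\qquad u(0)=u_0\ ,\qquad \alpha\in\R\ .
\end{equation}
Here $(f|g)=\int f\bar g\,\frac{d\theta}{2\pi}$, and $\Pi$ is the orthogonal projector from $L^2(\mathbb S^1)$ onto the Hardy space $L^2_+$ of functions $\sum_{k\ge0}\hat f(k)z^k$, $z=\mathrm e^{i\theta}$. We write $\|\cdot\|$ for the $L^2$ norm, and we give $H^s_+:=H^s\cap L^2_+$ the norm defined by $\|f\|_{H^s}^2=\sum_{k\geq0}(1+k)^{2s}|\hat f(k)|^2$.

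The case $\alpha=0$ is the cubic Szeg\H{o} equation of G\'erard and Grellier \cite{GG10,GG12}. The linear term was added by Xu, who also solved the Cauchy problem.

\begin{theorem}\cite{Xu14}\label{gwp}
For $s>\frac12$ and $u_0\in H^s_+$, equation \eqref{eq} has a unique solution $u\in C^1(\R;H^s_+)$.
\end{theorem}

The word \emph{solution} will always refer to this class.

\subsection{Lax pair structure}
Three operators on $L^2_+$ will be used: the backward shift, the Toeplitz operator of symbol $b\in L^\infty$, and the antilinear shifted Hankel operator of symbol $u\in H^{1/2}_+$,
\[
S^*h=\Pi(\bar zh)\ ,\qquad T_bh=\Pi(bh)\ ,\qquad K_uh=\Pi(\bar zu\bar h)\ .
\]
G\'erard and Grellier found that $K_u$ is a Lax operator when $\alpha=0$ \cite{GG12}, and Xu showed that it remains one for every $\alpha$ \cite{Xu14}. The flow therefore preserves each of the sets
\[
\mathcal L(N):=\{u\in H^{1/2}_+:\ \rk K_u=N\}\ ,\qquad N\ge1\ .
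\]
By Kronecker's theorem \cite{Peller,Xu14}, $\mathcal L(N)$ consists of the irreducible fractions $A/B$ such that $\max(\deg A,\deg B)=N$, $B(0)=1$, and $B$ has no zero in the closed unit disc. In particular it is contained in $C^\infty_+:=\bigcap_sH^s_+$.

The dynamics on $\mathcal L(1)$ was described in \cite{Xu14}, and the study was extended to $\mathcal L(N)$ in \cite{Xu15}. Unbounded trajectories have since been found for quadratic, truncated and damped Szeg\H{o} equations \cite{Th,BE,GGdamped}, and Chen \cite{Chen} has used the growing solutions of \eqref{eq} to construct cascades for the half-wave equation.

\subsection{Main results}
We prove the main theorem of \cite{Xu15}, Theorem 1.6 there, in the following form.

\begin{theorem}\label{main}
Let $N\ge1$.
\begin{enumerate}
\item Let $\alpha<0$ and $u_0\in\mathcal L(N)$. Then $\{u(t):t\in\R\}$ is contained in a compact subset of $\mathcal L(N)$, and there are $C>0$ and $r\in(0,1)$ such that
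\begin{equation}\label{decay}
|\hat u(t,k)|\le Cr^k\ ,\qquad t\in\R\ ,\ k\ge0\ .
\end{equation}
In particular $\sup_{t\in\R}\|u(t)\|_{H^s}<\infty$ for every $s\ge0$.
\item Let $\alpha>0$ and $u_0=\sqrt\alpha+z^N\in\mathcal L(N)$. Then, for every $s\ge\frac12$,
\begin{equation}\label{growth}
\|u(t)\|_{H^s}\simeq\mathrm e^{\sqrt\alpha\,(2s-1)|t|}\ ,\qquad t\in\R\ ,
\end{equation}
with implicit constants depending only on $\alpha$, $N$ and $s$.
\end{enumerate}
\end{theorem}

\begin{remark}\mbox{}\\
\noindent{\bf 1.} The proof of (1) in \cite{Xu15} starts from the G\'erard--Grellier description of the eigenspaces of two Hankel operators by Blaschke products (see \cite{GG17}). Analytic perturbation theory shows that the singular values of these operators cross only at isolated times. One then proves that the zeros of the Blaschke products are constant between crossings and also across them, and finally counts dimensions in a weak limit. Thirouin \cite{Th} adapted this method to the quadratic equation. We know of no other earlier proof of (1).

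Our contribution is to replace all these steps by Proposition~\ref{key}. The only spectral theory in its proof is that a compact self-adjoint operator has an orthonormal basis of eigenvectors.

\noindent{\bf 2.} We keep two ideas from the earlier proof, and reprove what we need of them. One is the Lax pair. The other is Xu's conservation law \cite[Theorem 3.1]{Xu15}, which we write for a single eigenvector instead of a whole eigenspace. The idea of comparing $S^*$ with the Lax propagator comes from \cite{GG15}. For related arguments, see the use in \cite{GGdamped} of solutions orthogonal to $1$ at all times, and the stability principle of G\'erard and Lenzmann \cite{GL} for explicit formulae on Hardy spaces.

\noindent{\bf 3.} The solutions in (2) are not new. They are due to Xu \cite{Xu14,Xu15}, and their expression \eqref{formula} is a special case of the one used by Chen \cite{Chen}. We verify it by substitution, so that neither the analysis of $\mathcal L(1)$ in \cite{Xu14} nor a composition lemma is required.

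\noindent{\bf 4.} Theorem~\ref{gwp} and Kronecker's theorem are the only results quoted without proof, besides textbook functional analysis. The other results of \cite{Xu15}, such as Liouville integrability and the criteria for norm explosion, are neither used nor reproved.
\end{remark}

\subsection{Organization of this paper}
Section~\ref{secK} contains the algebra of $K_u$, and Section~\ref{secC} the conservation laws. The two parts of Theorem~\ref{main} are proved in Sections~\ref{secneg} and~\ref{secpos}. The last section gives a by-product for data of infinite rank.

\section{The operator $K_u$}\label{secK}
Let $u\in H^{1/2}_+$. From the definition,
\begin{equation}\label{coef}
(K_uh|z^k)=(u|z^{k+1}h)\ ,\qquad K_uz^k=(S^*)^{k+1}u\ ,\qquad k\geq0\ .
\end{equation}
The matrix $(\hat u(j+k+1))_{j,k\ge0}$ of $K_u$ is symmetric and square summable. Thus $(K_uh|g)=(K_ug|h)$, the linear operator $K_u^2$ is self-adjoint, nonnegative and compact, and
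\begin{equation}\label{trace}
\|K_u\|^2\le\Tr K_u^2=\sum_{k\ge0}k|\hat u(k)|^2\ .
\end{equation}
The ranges of $K_u$ and $K_u^2$ have the same orthogonal complement, namely $\ker K_u$, so the two operators have the same rank. For $u\in\mathcal L(N)$, it follows from \eqref{coef} that
\begin{equation}\label{range}
V_u:=\Ran K_u^2=\Ran K_u=\operatorname{span}\{(S^*)^ku:\ k\ge1\}\ .
\end{equation}
This space contains $S^*u$ and is invariant under $S^*$.

The next identities are those behind the Lax pair of \cite{GG10,GG12}.

\begin{lemma}
Let $u\in H^s_+$ with $s>\frac12$, and write $K=K_u$, $T=T_{|u|^2}$. Then
\begin{align}
(T-K^2)h&=u\,\Pi(\bar uh)\ ,\qquad h\in L^2_+\ ,\label{id1}\\
K_{\Pi(|u|^2u)}&=KT+TK-K^3\ .\label{id2}
\end{align}
\end{lemma}

\begin{proof}
The involution $Jg:=\bar z\bar g$ of $L^2$ satisfies $J\Pi=(I-\Pi)J$, and $Kh=\Pi(uJh)$. Hence
\[
K\Pi g=\Pi(uJg)-u\,\Pi(Jg)\ ,\qquad g\in L^2\ .
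\]
The choice $g=uJh$, for which $Jg=\bar uh$, gives \eqref{id1}. The choice $g=|u|^2h$ gives
\[
KTh=\Pi(|u|^2u\,Jh)-u\,\Pi(\bar u\,uJh)=K_{\Pi(|u|^2u)}h-u\,\Pi(\bar u\,Kh)\ ,
\]
because negative frequencies stay negative after multiplication by $Jh$ or by $\bar u$. By \eqref{id1}, $u\,\Pi(\bar u\,Kh)=(T-K^2)Kh$, and \eqref{id2} follows.
\end{proof}

\section{Conservation laws}\label{secC}
Fix a solution $u$ of \eqref{eq}, with any $\alpha\in\R$, and write $K=K_{u(t)}$, $T=T_{|u(t)|^2}$. The operator $T$ is bounded, self-adjoint and norm continuous in $t$. So the linear equation
\begin{equation}\label{U}
i\dot U=TU\ ,\qquad U(0)=I\ ,
\end{equation}
defines unitary operators $U(t)$ on $L^2_+$. We call $U$ the propagator.

\begin{lemma}\label{lax}
For every $t\in\R$,
\begin{equation}\label{conj}
K_{u(t)}^2U(t)=U(t)K_{u_0}^2\ .
\end{equation}
Moreover $\|u(t)\|$ and $\|u(t)\|_{H^{1/2}}$ are constant. In particular, the trajectory is relatively compact in $L^2_+$ and the operators $K_{u(t)}$ are uniformly bounded.
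\end{lemma}

\begin{proof}
Since $K_1=0$, identity \eqref{id2} gives $\dot K=-i(KT+TK-K^3)$. As $K$ is antilinear,
\[
\frac d{dt}K^2=\dot KK+K\dot K=-i(TK^2-K^2T)\ ,
\]
so that $U^*K^2U$ is constant. Next, $\frac d{dt}\|u\|^2=2\im\big((Tu|u)+\alpha|(u|1)|^2\big)=0$. Finally, $\|u\|_{H^{1/2}}^2=\|u\|^2+\Tr K^2$ by \eqref{trace}.
\end{proof}

Each eigenvector of $K_{u_0}^2$ carries its own conservation law.

\begin{lemma}\label{law}
If $K_{u_0}^2f=\lambda f$ with $\lambda\ge0$, then
\[
\ell_f:=|(U(t)f\,|\,u(t))|^2-\alpha\,|(U(t)f\,|\,1)|^2
\]
does not depend on $t$.
\end{lemma}

\begin{proof}
Put $g=U(t)f$, $x=(g|u)$, $y=(g|1)$ and $b=(u|1)$. We have $K^2g=\lambda g$ by \eqref{conj}, and $T1=K^21+\bar bu$ by \eqref{id1}. Therefore
\[
i\dot x=(Tg|u)-(g|Tu+\alpha b)=-\alpha\bar by\ ,\qquad i\dot y=(g|T1)=\lambda y+bx\ .
\]
Hence $\frac d{dt}|x|^2=2\alpha\im(bx\bar y)=\alpha\frac d{dt}|y|^2$.
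\end{proof}

The system for $(x,y)$ is a scalar counterpart of the one in \cite[Remark 1.1]{Xu15}. Xu's conserved quantities $\ell_k$ are obtained by summing $\ell_f$ over an orthonormal basis of an eigenspace.

\section{Large time behavior in the case $\alpha<0$}\label{secneg}
We first show that the propagator cannot move a nonzero vector entirely to high frequencies.

\begin{proposition}\label{key}
Let $u$ be a solution of \eqref{eq} with $\alpha<0$, and let $(t_n)$ be any sequence of times. Then
\[
Z:=\{f\in L^2_+:\ U(t_n)f\rightharpoonup0\ \text{weakly in }L^2_+\}=\{0\}\ .
\]
\end{proposition}

\begin{proof}
Since the $U(t_n)$ are unitary, $Z$ is a closed subspace.
\begin{itemize}
\item \emph{$Z$ is invariant under $K_{u_0}^2$.}

The trajectory is relatively compact in $L^2_+$, so
\begin{equation}\label{weak}
g_n\rightharpoonup0\quad\Longrightarrow\quad(g_n|u(t_n))\to0\ .
\end{equation}
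Let $g_n\rightharpoonup0$, and apply \eqref{weak} to $z^{k+1}g_n$. By \eqref{coef}, each Fourier coefficient of the bounded sequence $K_{u(t_n)}g_n$ tends to zero, that is, $K_{u(t_n)}g_n\rightharpoonup0$. Using this twice, we obtain, for $f\in Z$,
\[
U(t_n)K_{u_0}^2f=K_{u(t_n)}^2U(t_n)f\rightharpoonup0\ .
\]

\item \emph{$U(t)Z$ is orthogonal to $1$ for every $t\in\R$.}

The restriction of $K_{u_0}^2$ to $Z$ is compact and self-adjoint, so $Z$ has an orthonormal basis of eigenvectors, the eigenvalue $0$ being allowed. Let $f$ be one of them. Computing $\ell_f$ at time $t_n$ and letting $n\to\infty$, we find $\ell_f=0$ by \eqref{weak}. Since $\alpha<0$, Lemma~\ref{law} gives
\[
|\alpha|\,|(U(t)f|1)|^2\le\ell_f=0\ ,\qquad t\in\R\ .
\]

\item \emph{$Z$ is invariant under $S^*$.}

Let $f\in Z$ and $g=U(t)f$. Since $(g|1)=0$ at all times, we have $S^*g=\bar zg$, and
\[
i\partial_tS^*g=S^*Tg=\Pi(\bar z|u|^2g)=TS^*g\ .
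\]
By uniqueness for this linear equation, $S^*U(t)f=U(t)S^*f$. In particular $U(t_n)S^*f\rightharpoonup0$.
\end{itemize}
Thus $Z$ is invariant under $S^*$ and orthogonal to $1$. Every $f\in Z$ then satisfies $\hat f(k)=((S^*)^kf|1)=0$ for all $k\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\,(1)]
By \eqref{conj}, $u(t)\in\mathcal L(N)$ and $V_{u(t)}=U(t)V_{u_0}$. We claim that, for some integer $m\ge2$,
\begin{equation}\label{low}
\sum_{k<m}|\hat g(k)|^2\ge\frac1m\|g\|^2\qquad\text{for all }t\in\R\text{ and }g\in V_{u(t)}\ .
\end{equation}
Otherwise, for every $n\ge2$, the inequality with $m=n$ fails for some $g=U(t_n)f_n$, where $f_n$ is a unit vector of $V_{u_0}$. Then $U(t_n)f_n\rightharpoonup0$. As $V_{u_0}$ is finite dimensional, a subsequence of $(f_n)$ converges in norm to a unit vector $f$. Along this subsequence $U(t_n)f\rightharpoonup0$, which contradicts Proposition~\ref{key}.

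Inequality \eqref{low} says that $\|(S^*)^mg\|^2\le(1-\frac1m)\|g\|^2$ on $V_{u(t)}$. By \eqref{range} we may iterate it, starting from $g=S^*u(t)$. This yields
\[
\sum_{k>jm}|\hat u(t,k)|^2\le\Big(1-\frac1m\Big)^j\|u_0\|^2\ ,\qquad j\ge0\ ,\ t\in\R\ ,
\]
which proves \eqref{decay} with $r=(1-\frac1m)^{1/(2m)}$.

By \eqref{decay}, the closure of the trajectory in $C^\infty_+$ is compact. If $v$ belongs to this closure, then by \eqref{trace} and \eqref{conj}, $K_v^2$ is a norm limit of operators unitarily equivalent to $K_{u_0}^2$. By the min-max formula it has the same positive eigenvalues as $K_{u_0}^2$, with multiplicities. Hence $v\in\mathcal L(N)$.
\end{proof}

\begin{remark}
This closure is also compact for the topology given by the coefficients of $v=A/B$. Indeed, by \eqref{range}, $S^*v,\dots,(S^*)^Nv$ is a basis of $V_v$. If $B=1+B_1z+\dots+B_Nz^N$, the relation $(S^*)^{N+1}(Bv)=0$ reads
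\[
(S^*)^{N+1}v+B_1(S^*)^Nv+\dots+B_NS^*v=0\ .
\]
So $B$, and then $A=Bv$, depend continuously on $v\in\mathcal L(N)$ for the $L^2$ norm.
\end{remark}

\section{Large time behavior in the case $\alpha>0$}\label{secpos}
This section is independent of the preceding ones.

\begin{lemma}[cf. \cite{Xu14,Xu15,Chen}]
Let $\alpha=a^2$ with $a>0$. The solution of \eqref{eq} with $u_0=a+z^N$ is
\begin{equation}\label{formula}
u=\mathrm e^{-i(2\alpha+1)t}(a+\Psi)\ ,\qquad \Psi=\frac{z^N-i\tau}{1+i\tau z^N}\ ,\qquad\tau=\tanh(at)\ .
\end{equation}
\end{lemma}

\begin{proof}
From $\dot\tau=a(1-\tau^2)$ we get
\[
i\partial_t\Psi=\frac{a(1-\tau^2)(1+z^{2N})}{(1+i\tau z^N)^2}=a(1+\Psi^2)\ .
\]
Put $v=a+\Psi$. Since $|\Psi|=1$ on the circle,
\[
|v|^2v=a^3+2a+(2a^2+1)\Psi+a\Psi^2+a^2\overline\Psi\ .
\]
Moreover $\Pi\overline\Psi=i\tau$ and $(v|1)=a-i\tau$. Therefore
\[
\Pi(|v|^2v)+a^2(v|1)=(2a^2+1)v+a(1+\Psi^2)=(2\alpha+1)v+i\partial_tv\ ,
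\]
which is \eqref{eq} for $u=\mathrm e^{-i(2\alpha+1)t}v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\,(2)]
The expansion $\Psi=-i\tau+(1-\tau^2)\sum_{k\ge1}(-i\tau)^{k-1}z^{Nk}$ gives
\[
\|u(t)\|_{H^s}^2=\alpha+\tau^2+(1-\tau^2)^2\sum_{k\ge1}(1+Nk)^{2s}\tau^{2(k-1)}\ .
\]
The coefficient of $q^{k-1}$ in the binomial series of $(1-q)^{-2s-1}$ is comparable to $k^{2s}$. So the last term is comparable, uniformly in $t$, to
\[
(1-\tau^2)^{1-2s}=(\cosh at)^{2(2s-1)}\ .
\]
For $s\ge\frac12$ this quantity is at least $1$, while $0<\alpha+\tau^2\le\alpha+1$. This proves \eqref{growth}.
\end{proof}

\section{Perspectives}
Proposition~\ref{key} makes no assumption on the rank, so it also gives information on the solutions of infinite rank, about which \cite[Section 7]{Xu15} asks.

\begin{corollary}
Let $\alpha<0$ and $u_0\in H^s_+$ with $s>\frac12$. Then the trajectory of $u_0$ is relatively compact in $H^{1/2}_+$.
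\end{corollary}

\begin{proof}
Given a sequence $(t_n)$, we may assume after extraction that $u(t_n)\to v$ in $L^2_+$ and weakly in $H^{1/2}_+$, and that $U(t_n)\to W$ in the weak operator topology. By Proposition~\ref{key}, $W$ is injective. The operators $K_{u(t_n)}$ are uniformly bounded, and by \eqref{coef} they converge to $K_v$ on polynomials. Hence they converge strongly, as do their squares. Passing to the limit in
\[
(U(t_n)K_{u_0}^2f\,|\,h)=(U(t_n)f\,|\,K_{u(t_n)}^2h)
\]
gives $WK_{u_0}^2=K_v^2W$. Every eigenvalue of $K_{u_0}^2$ is thus an eigenvalue of $K_v^2$ of at least the same multiplicity, and $\Tr K_v^2\ge\Tr K_{u_0}^2$. Since $\|v\|=\|u_0\|$, we get $\|v\|_{H^{1/2}}\ge\|u_0\|_{H^{1/2}}=\|u(t_n)\|_{H^{1/2}}$, so the convergence in $H^{1/2}_+$ is strong.
\end{proof}

It is natural to ask whether these trajectories are almost periodic in $H^{1/2}_+$, as they are for $\alpha=0$ \cite{GG17}. In finite rank, the integer $m$ in \eqref{low} was obtained by contradiction, and it would be interesting to estimate it in terms of $u_0$ and $\alpha$.

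\end{document}
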